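\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abc}[2]{\mbox{$#1|\,#2\,|\sum w_jC_j$}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{conjecture}{Conjecture}

\title{The Approximation Threshold of Preemptive Precedence Constrained Scheduling on a Fixed Number of Unrelated Machines with Total Weighted Completion Time Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preemptive scheduling with release dates and precedence constraints on any fixed number $m$ of unrelated machines, with the goal of minimizing the total weighted completion time. We give a $(2\kappa+\varepsilon)$-approximation algorithm, where $\kappa\in[1,m]$ is an explicit function of the jobs' speed vectors. Under a hypothesis of Bazzi and Norouzi-Fard, the factor $2\kappa$ is best possible for \emph{every} class of speed vectors. For uniformly related machines, where earlier guarantees grow with $m$, the threshold is $2$, as on a single machine. It is $2k$ for $k$ machine types and twice the $m$-th harmonic number for inclusive processing sets.
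\end{abstract}

\section{Introduction}

The subject of this paper is the problem \abc{Rm}{r_j,\,prec,\,pmtn} in the notation of~\cite{GLLRK79}. There are $m$ machines, where $m$ is a constant, and a set $N$ of $n$ jobs. Job $j$ requires $p_j>0$ units of work and has a release date $r_j\geq0$ and a weight $w_j\geq0$. Machine $i$ works on it at speed $s_{ij}\geq0$. All data are rational. A job may be interrupted and resumed on any machine, finitely often. At any time a machine serves at most one job and a job uses at most one machine. If $j\prec k$ in a given partial order, then $k$ cannot start until $j$ is complete. The \emph{cost} of a schedule with completion times $C_j$ is $\sum_jw_jC_j$, and $\OPT$ is the minimum cost.

We scale each $p_j$ together with its speeds so that $\sum_is_{ij}=1$, and call $(s_{1j},\dots,s_{mj})$ the \emph{speed vector} of $j$. A machine environment is a nonempty set $\Sigma$ of permitted speed vectors. For example, $|\Sigma|=1$ means that the machines are uniformly related. Define
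\[
\lambda_i:=\sup_{s\in\Sigma}s_i\qquad\text{and}\qquad\kappa(\Sigma):=\sum_{i=1}^m\lambda_i\in[1,m].
\]
The parameter $\kappa$ of an instance is that of the set of its jobs' speed vectors.

\paragraph{Complexity.}
The problem is strongly NP-hard already for one machine without release dates~\cite{Lawler78}. In that case Bansal and Khot~\cite{BK09} exclude any ratio below $2$, assuming a variant of the Unique Games Conjecture. Their argument rests on a hardness result for bipartite graphs. Bazzi and Norouzi-Fard~\cite{BN15} conjecture its extension to graphs with any constant number of layers; this is Hypothesis~\ref{hyp:BN} below. Both assumptions involve an expansion property that is not part of the recently announced Unique Games Theorem~\cite{OpenAI26}, and we treat them as assumptions.

\paragraph{List scheduling.}
The usual approach solves a linear programming (LP) relaxation and gives priority to jobs with small LP completion time. On one machine this loses a factor $2$, because the jobs with LP completion time at most $t$ may have total length $2t$. On identical parallel machines one also pays for periods in which a chain of jobs leaves machines idle~\cite{Graham66}, and the two estimates add up to $3$. Different speeds create a further obstacle: when only a few jobs are available, a list does not tell us which of them should get a fast machine.

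\paragraph{Known techniques and results.}
Hall, Schulz, Shmoys, and Wein~\cite{HSSW97} obtain ratio $2$ for \abc{1}{r_j,\,prec,\,pmtn} and ratio $3$ on identical machines. Their single machine algorithm also gives ratio $2m$ for our problem; see Section~\ref{sec:machines}. Skutella~\cite{Skutella16} observes that, on a machine of double speed, their list schedule costs no more than the LP bound. He derives a $2.542$-approximation for the nonpreemptive single machine problem and conjectures that $2+\varepsilon$ is attainable. Sitters and Yang~\cite{SY18} prove this conjecture.

The result closest to ours is due to Garg, Kulkarni, and Li~\cite{GKL19}. Building on the lift-and-project approach of Levey and Rothvoss~\cite{LR16}, they achieve ratio $2+\varepsilon$ for unit jobs on a fixed number of identical machines. Since preemptive jobs can be cut into chains of unit jobs, we regard the case of identical machines as essentially theirs. For related machines, Chudak and Shmoys~\cite{CS99} give $O(\log m)$-approximations, which Li~\cite{Li20} improves to $O(\log m/\log\log m)$; in these results $m$ is part of the input. Work on unrelated machines includes polylogarithmic ratios for forests~\cite{KMPS09} and constant makespan ratios for two machine types~\cite{FKLS20}.

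\paragraph{Our contribution.}
We ask what becomes of the factor $2$ when machines of arbitrary kinds are added. For preemptive scheduling on a fixed number of machines, the answer is $2\kappa$.

\begin{theorem}\label{thm:main}
For all fixed $m$ and $\varepsilon>0$ there is a deterministic polynomial-time algorithm for \abc{Rm}{r_j,\,prec,\,pmtn} that returns a schedule of cost at most $(2\kappa+\varepsilon)\,\OPT$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Assume Hypothesis~\ref{hyp:BN}. For every nonempty set $\Sigma$ of rational speed vectors and every $\varepsilon>0$, it is NP-hard to approximate instances with speed vectors from $\Sigma$ within $2\kappa(\Sigma)-\varepsilon$, even without release dates. If $|\Sigma|=1$, the assumption of Bansal and Khot suffices.
\end{theorem}

Evaluating $\kappa$ gives the following thresholds.
\begin{center}
\begin{tabular}{ll}
\hline
Machine environment & Threshold\\
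\hline
uniformly related machines & $2$\\
$k$ groups of identical machines, unrelated across groups & $2k$\\
identical machines, each job restricted to a set $\{1,\dots,i\}$ & $2\sum_{i=1}^m1/i$\\
the speeds of each job differ by a factor at most $\rho$ & $2m\rho/(m+\rho-1)$\\
unrelated machines & $2m$\\
\hline
\end{tabular}
\end{center}

The algorithm has three ingredients.
(i)~We pass to a slotted model in which machine $i$ is charged at rate $\lambda_i$, so that unused capacity can serve any job. In this model a dynamic program settles the periods with few available jobs; see Section~\ref{sec:slots}.
(ii)~We guess a constant amount of information about long chains, solve an LP, and show that idle time and volume \emph{together} lose only a factor $2$; see Section~\ref{sec:rounding}. The guessing is a combinatorial counterpart of the conditioning in~\cite{LR16,GKL19}.
(iii)~We simulate slots on the real machines at a loss of $\kappa$; see Section~\ref{sec:machines}. There we also use the decomposition into time scales of~\cite{SY18}.
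Section~\ref{sec:hardness} proves Theorem~\ref{thm:hard} by a reduction modeled on~\cite{BK09,BN15}.

\section{Slotted schedules}\label{sec:slots}

A \emph{slotted instance} consists of a partially ordered set $V$ of \emph{tasks} with integer release dates $r_x\geq0$ and weights $w_x\geq0$, a positive integer \emph{capacity} $S$, and a \emph{load} function $c:2^V\to\mathbb Z_{\geq0}\cup\{\infty\}$. We require $c(\emptyset)=0$ and, for every $X$ of finite load,
\begin{align}
c(X\setminus\{x\})&\leq c(X)-1&&\text{if $x\in X$,}\label{eq:L1}\\
c(X\cup\{x\})&\leq c(X)+1&&\text{if $x\notin X$ is incomparable with all tasks of $X$.}\label{eq:L2}
\end{align}
Hence $c(X)\geq|X|$, equality holds in~\eqref{eq:L2}, and the load of an antichain is its size. We assume that $S$ is bounded by a constant and that $c$ can be evaluated in polynomial time on sets of at most $S$ tasks.

A \emph{slotted schedule} partitions $V$ into \emph{slots} $X_1,X_2,\dots$, possibly empty, each of load at most $S$. The index $t(x)$ of the slot containing $x$ must satisfy $t(x)>r_x$, and $x\prec x'$ must imply $t(x)\leq t(x')$. The \emph{length} of the schedule is its number of slots, its \emph{cost} is $\sum_xw_xt(x)$, and its \emph{total load} is $\sum_tc(X_t)$.

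A schedule \emph{for a subset} of $V$ refers to the induced order and ignores release dates. The \emph{height} of a set is the largest number of tasks in one of its chains. A \emph{down-set} is a set that contains all predecessors of its members.

\begin{lemma}\label{lem:greedy}
For a set $U$ of height less than $h$, one can compute a schedule of length at most $|U|/S+h$ whose slots are antichains.
\end{lemma}

\begin{proof}
Fill each slot with $S$ minimal tasks of the remaining set, or with all of them if there are fewer than $S$. Each slot of the second kind reduces the height.
\end{proof}

This is Graham's argument. For sets of large height, we replace the greedy choice by a dynamic program whenever few tasks are available.

\begin{lemma}\label{lem:core}
There is a polynomial-time algorithm that, given $K\subseteq V$ and an integer $D$, either fails or returns a schedule for $K$ of some total load $\Gamma$ and of length at most $\Gamma/S+D$. If $K$ has a schedule of length at most $D$ and total load $\Gamma^*$, then the algorithm succeeds and $\Gamma\leq\Gamma^*$.
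\end{lemma}

\begin{proof}
A \emph{state} is a down-set $Y$ of $K$, representing the tasks scheduled so far. It is \emph{narrow} if $K\setminus Y$ has fewer than $S$ minimal tasks. These tasks determine $Y$, so there are at most $(|K|+1)^S$ narrow states.

In a state that is not narrow we make a \emph{forced step}: the next slot consists of the first $S$ minimal tasks of $K\setminus Y$ in some fixed order. In a narrow state $Y\neq K$ we make a \emph{chosen step}: the next slot is any nonempty $X\subseteq K\setminus Y$ such that $c(X)\leq S$ and $Y\cup X$ is a state.

Form a digraph on the narrow states. Each arc represents one chosen step followed by forced steps up to the next narrow state, and its weight is the total load of these slots. The digraph has polynomial size. Starting from $\emptyset$, make forced steps until the state is narrow. From there, compute a path of minimum weight to $K$ with at most $D$ arcs, and fail if there is none. Forced slots have load $S$, which gives the bound on the length.

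Now let $X_1^*,\dots,X_D^*$ be a schedule for $K$ of total load $\Gamma^*$. In a narrow state $Y\neq K$, take the least $t$ with $X_t^*\not\subseteq Y$ and choose the slot $X_t^*\setminus Y$. This is a valid chosen step, and each $t$ is used at most once.

Fix $t$. If $f$ tasks of $X_t^*$ are scheduled in forced steps, they contribute $f$ to the total load. The other tasks of $X_t^*$, if any, form one chosen slot, whose load is at most $c(X_t^*)-f$ by~\eqref{eq:L1}. Thus the tasks of $X_t^*$ contribute at most $c(X_t^*)$, and the total load is at most $\Gamma^*$.
\end{proof}

\section{Scheduling in order of LP values}\label{sec:rounding}

This section shows that the slotted problem can be solved within a factor $2$, up to a small additive error. We write $w(V):=\sum_{x\in V}w_x$.

\begin{theorem}\label{thm:slotted}
Fix an integer $q\geq5$, and let $T=q^5g$ for a positive integer $g$. If a slotted instance has a schedule $\sigma^*$ of length at most $T$ and cost $Z^*$, then one can find a schedule of length at most $3T$ and cost at most
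\[
2Z^*+\frac{9T}{q}\,w(V)
\]
in time polynomial in $T$ and the size of the instance.
\end{theorem}

Put $W:=q^2$, $h:=Wg$, and $D:=qh$, so that $T=WD$. For $v=1,\dots,W$, \emph{window} $v$ consists of the slots $(v-1)D+1,\dots,vD$. Notice that $|V|\leq ST$.

\paragraph{Pinning long chains.}
Initially no task is pinned. As long as the unpinned tasks contain a chain of $h$ tasks, cut this chain into $W$ consecutive segments of $g$ tasks each. In $\sigma^*$, each of the $W-1$ boundaries between windows is crossed by at most one segment. So some segment lies inside a single window. We guess this segment and its window, and \emph{pin} its tasks to that window.

There are at most $ST/g=Sq^5$ iterations with $W^2$ options each, so only a constant number of guesses has to be tried. We discard a guess if one of the steps below fails or if the resulting schedule is longer than $3T$. Among the remaining schedules we return the cheapest. It therefore suffices to analyze the correct guess.

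The \emph{core} $K_v$ consists of all $x$ with $x'\preceq x\preceq x''$ for some tasks $x',x''$ pinned to window $v$. Tasks outside all cores are \emph{free}; they form a set of height less than $h$. Schedule $\sigma^*$ places all of $K_v$ in window $v$. By Lemma~\ref{lem:core} we obtain a schedule $\sigma_v$ for $K_v$ of length at most $\Gamma_v/S+D$. Its total load $\Gamma_v$ is at most that of $\sigma^*$ restricted to $K_v$.

\paragraph{The LP relaxation.}
The variable $y_{xv}\geq0$ is the fraction of task $x$ placed in window $v$. We minimize $\sum_xw_x\mu_x$, where $\mu_x:=\sum_vv\,y_{xv}$, subject to
\begin{align}
&\textstyle\sum_vy_{xv}=1&&\text{for all $x$,}\notag\\
&y_{xv}=0&&\text{if $vD\leq r_x$,}\notag\\
&y_{xv}=1&&\text{if $x\in K_v$,}\notag\\
&\textstyle\sum_{v\leq u}y_{xv}\geq\sum_{v\leq u}y_{x'v}&&\text{for all $x\prec x'$ and all $u$,}\label{eq:prec}\\
&\textstyle\Gamma_v+\sum_{x\text{ free}}y_{xv}\leq SD&&\text{for all $v$.}\label{eq:cap}
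\end{align}
Placing every task in the window in which $\sigma^*$ schedules it gives a feasible solution. For~\eqref{eq:cap}, apply~\eqref{eq:L1} to remove the free tasks from each slot of $\sigma^*$. Hence an optimal solution satisfies
\begin{align}
\sum_xw_x(\mu_x-1)D\leq Z^*.\label{eq:lp}
\end{align}

Let $a_x$ be the first window $v$ with $y_{xv}>0$. Then $a_x\leq\mu_x$ and $r_x<a_xD$. For $x\in K_v$ we have $a_x=\mu_x=v$. By~\eqref{eq:prec}, $x\prec x'$ implies $a_x\leq a_{x'}$ and $\mu_x\leq\mu_{x'}$. In particular,
\[
P_u:=\{x\in V:\mu_x\leq u\}
\]
is a down-set for every integer $u$.

\paragraph{The schedule.}
We begin with $D$ empty slots and then run \emph{rounds} $v=1,\dots,W$. Round $v$ has at least $D$ slots, schedules only tasks with $a_x\leq v$, and finishes $P_v$. It follows that round $v$ starts after slot $vD$, so release dates are respected.

Let $U_v$ be the set of tasks of $P_v$ that are unscheduled when round $v$ begins. It contains $K_v$, and its other tasks are free. Let $U_v^-$ consist of the tasks of $U_v\setminus K_v$ that precede a task of $K_v$, and let $U_v^+:=U_v\setminus(K_v\cup U_v^-)$. No task of $K_v$ precedes a task of $U_v^-$, since the latter would then belong to $K_v$. No task of $U_v^+$ precedes a task of $K_v\cup U_v^-$.

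The \emph{plan} for round $v$ is the schedule of Lemma~\ref{lem:greedy} for $U_v^-$, then $\sigma_v$, then the schedule of Lemma~\ref{lem:greedy} for $U_v^+$. If this has fewer than $D$ slots, we pad it to length $D$ with empty slots. The length of round $v$ is therefore at most
\begin{align}
\frac{\Gamma_v+|U_v\setminus K_v|}{S}+D+2h.\label{eq:round}
\end{align}

We now go through the slots of the plan in order and \emph{top them up}. First we delete from the current slot all tasks that have meanwhile been placed in an earlier slot. A task is \emph{available} if it is neither in the current nor in an earlier slot, and all its predecessors are in earlier slots. While the load is below $S$ and there is an available task with $a_x<v$, we add such a task with smallest $\mu_x$.

An added task has no predecessor in the current slot. It has no successor there either: a planned task has all its predecessors in the same or an earlier slot, and an added task has them all in earlier slots. So each added task raises the load by exactly one, and the schedule stays feasible. Since $a_x<v$, added tasks are free. Thus the load of a slot is the load of its core part, which is a slot of $\sigma_v$ or empty, plus its number of free tasks.

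\paragraph{Analysis.}
A slot is \emph{$u$-full} if it has load $S$ and contains only tasks of $P_u$. A round $v<u$ is \emph{$u$-loose} if at least $h$ of its slots are not $u$-full.

\begin{lemma}\label{lem:loose}
If round $v$ is $u$-loose, then every $x\in P_u$ with $a_x<v$ is scheduled by the end of round $v$.
\end{lemma}

\begin{proof}
At the start of a slot of round $v$, let $F$ be the set of unscheduled tasks $x\in P_u$ with $a_x<v$. These tasks are free, so $F$ has height less than $h$. Every unscheduled predecessor of a task of $F$ lies in $F$.

The planned content of the slot lies in $P_v\subseteq P_u$. If the slot ends up not $u$-full, then topping up has either stopped below load $S$ or added a task with $\mu_x>u$. In both cases the slot contains all minimal tasks of $F$. So each such slot reduces the height of $F$ until $F$ is empty.
\end{proof}

The next lemma is the key estimate. For $k=1$ it is a discrete form of the inequality of Queyranne~\cite{Queyranne93} and Goemans~\cite{Goemans96} that underlies the double speed lemma in~\cite{Skutella16}. Each further interval saves one window of capacity, and this saving will pay for idle time.

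\begin{lemma}\label{lem:volume}
Let $0=u_0<u_1<\dots<u_k=u\leq W$ be integers. Let $J_1,\dots,J_k$ be disjoint sets of free tasks such that $a_x\geq u_{b-1}$ and $\mu_x\leq u_b$ for all $x\in J_b$. Then
\[
\sum_{v=1}^u\Gamma_v+\sum_{b=1}^k|J_b|\leq SD\,(2u-k+2q).
\]
\end{lemma}

\begin{proof}
Put $\ell_b:=u_b-u_{b-1}$ and $\Lambda:=\max\{q,\ell_1,\dots,\ell_k\}$. For integers $v\geq0$ define
\[
\pi(v):=\begin{cases}
1+(u_b-v)/\Lambda&\text{if $u_{b-1}\leq v<u_b$,}\\
\max\{0,\,1+(u-v)/\Lambda\}&\text{if $v\geq u$.}
\end{cases}
\]
Then $\pi\geq0$, and $\pi(v)\geq1$ for $v\leq u$. Moreover, $\pi(v)\geq1+(u_b-v)/\Lambda$ for all $v\geq u_{b-1}$. For $x\in J_b$ this gives
\[
\sum_v\pi(v)y_{xv}\geq1+\frac{u_b-\mu_x}{\Lambda}\geq1.
\]
Multiply~\eqref{eq:cap} by $\pi(v)$ and sum over $v$. The left-hand side of the lemma is then at most $SD$ times
\[
\sum_{v\geq0}\pi(v)=u+\sum_{b=1}^k\frac{\ell_b(\ell_b+1)}{2\Lambda}+\frac{\Lambda+1}{2}.
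\]
We have $\sum_b(\ell_b-1)=u-k$ and $\ell_b\leq\Lambda$. So the middle term is at most $(u-k)/2+u/\Lambda$, and $u/\Lambda\leq W/q=q$. Also $\Lambda\leq q+(u-k)$. Altogether, $\sum_v\pi(v)\leq2u-k+(3q+1)/2\leq2u-k+2q$.
\end{proof}

\begin{lemma}\label{lem:time}
Round $u$ ends no later than slot $2uD+5qD$.
\end{lemma}

\begin{proof}
Starting from $u$, repeatedly pass from the current value $u'$ to the last $u'$-loose round before $u'$, or to $0$ if there is none. This yields $0=u_0<u_1<\dots<u_k=u$. Let \emph{block} $b$ consist of the rounds $u_{b-1}+1,\dots,u_b$, and let $J_b$ be the set of free tasks of $P_{u_b}$ scheduled in block $b$. By Lemma~\ref{lem:loose}, every $x\in J_b$ has $a_x\geq u_{b-1}$; for $b=1$ this is trivial. So Lemma~\ref{lem:volume} applies.

Consider a round $v$ of block $b$, and let $n_v$ be the number of tasks of $J_b$ that it schedules. If $v<u_b$, the round is not $u_b$-loose, so its length is at most $(\Gamma_v+n_v)/S+h$. If $v=u_b$, its length is at most $(\Gamma_v+n_v)/S+D+2h$ by~\eqref{eq:round}. Including the initial empty slots, round $u$ ends by slot
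\[
D+\frac1S\Bigl(\sum_{v=1}^u\Gamma_v+\sum_{b=1}^k|J_b|\Bigr)+kD+2hu\leq D+(2u+2q)D+2qD,
\]
where we used $hu\leq hW=qD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slotted}]
Task $x$ is scheduled by the end of round $\lceil\mu_x\rceil$. Since $qD=T/q$, Lemma~\ref{lem:time} gives
\[
t(x)\leq2(\mu_x-1)D+(5q+4)D\leq2(\mu_x-1)D+9T/q.
\]
The bound on the cost now follows from~\eqref{eq:lp}. The length is at most $2T+5T/q\leq3T$.
\end{proof}

\section{From slots to machines}\label{sec:machines}

We return to the original problem, with $\lambda_i=\max_js_{ij}$ and $\kappa=\sum_i\lambda_i$. Fix an integer $q\geq5$ and put
\[
\tau:=3m^2q\qquad\text{and}\qquad S:=\lceil\kappa\tau\rceil+2m.
\]
Since $\kappa\leq m$, the capacity $S$ is bounded by a constant.

Replace job $j$ by a chain of $\lceil p_j\rceil$ tasks with release date $\lceil r_j/\tau\rceil$. The last task gets weight $w_j$ and the others get weight $0$. If $j\prec k$, then all tasks of $j$ precede all tasks of $k$.

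For a set $X$ of tasks, let $\ell_j$ be the number of tasks of job $j$ in $X$. Put $A:=\{j:\ell_j\geq1\}$ and $A':=\{j:\ell_j\geq2\}$. Call $X$ \emph{admissible} if the jobs of $A$ are pairwise incomparable and the jobs $j\in A'$ can be assigned to distinct machines $i(j)$ such that
\[
s_{i(j)j}>0\qquad\text{and}\qquad b_j:=\frac{\ell_j-1}{s_{i(j)j}}\leq\tau.
\]
For admissible $X$, define
\[
c(X):=|A|+\min\sum_{j\in A'}\lceil\lambda_{i(j)}b_j\rceil,
\]
where the minimum is over all such assignments. Otherwise let $c(X):=\infty$.

Removing a task either lowers $|A|$ by one or lowers some $\lambda_{i(j)}b_j$ by $\lambda_{i(j)}/s_{i(j)j}\geq1$. This proves~\eqref{eq:L1}. A task that is incomparable with all tasks of $X$ belongs to a new job, incomparable with those of $A$. This proves~\eqref{eq:L2}.

The next two lemmas show that a slot captures $\tau$ time units of any schedule and can be executed in about $\kappa\tau$ time units.

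\begin{lemma}\label{lem:toslots}
For every preemptive schedule with completion times $C_j$ there is a slotted schedule in which the last task of each job $j$ lies in a slot of index at most $C_j/\tau+2n(n+1)$.
\end{lemma}

\begin{proof}
The release dates and completion times cut the schedule into at most $2n$ intervals. A job processed in an interval is released, and all its predecessors are complete, when the interval begins.

The vector of average work rates in an interval is a convex combination of the rate vectors of the assignments of jobs to machines used there. By Carath\'eodory's theorem, $n+1$ of these assignments suffice. So, without delaying any job, we may assume that the schedule consists of at most $2n(n+1)$ phases with a fixed assignment each.

Replace a phase of length $\Delta$ by $\lceil\Delta/\tau\rceil$ slots. If job $j$ runs on machine $i$ in the phase, put its next $\lceil\tau s_{ij}\rceil$ tasks into each of these slots, or all remaining ones if there are fewer. Such a slot is admissible, and its load is at most $\sum_i(1+\lceil\lambda_i\tau\rceil)\leq S$.

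Job $j$ is offered an integer number of positions that is at least $p_j$, so all its tasks are placed. A phase that starts at time $t$ is preceded by at least $t/\tau$ slots, so release dates are respected. Rounding adds at most one slot per phase.
\end{proof}

\begin{lemma}\label{lem:tomachines}
A slotted schedule can be turned, in polynomial time, into a preemptive schedule in which each slot takes time $\theta:=\kappa\tau+3m^2\leq(1+1/q)\kappa\tau$.
\end{lemma}

\begin{proof}
Since $\theta\geq\tau$, release dates are respected. Consider a slot $X$ and an assignment attaining $c(X)$. All predecessors of jobs of $A$ are finished in earlier slots, so it suffices to give each $j\in A$ at least $\ell_j$ units of work.

If $|A|\leq3m$, let $A_0:=A$. Otherwise let $A_0$ be a set of $2m+1$ jobs with $A'\subseteq A_0\subseteq A$. Every job has a machine of speed at least $1/m$. So in the first $3m^2$ time units we can give one unit of work to each job of $A_0$, one job after the other. In the remaining $\kappa\tau\geq\tau$ time units, each $j\in A'$ runs on machine $i(j)$ for time $b_j$. This completes the work on $A_0$.

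If $A_0\neq A$, there are $F:=|A|-2m-1\geq m$ further jobs, each needing one unit of work. Let $f_i$ be the time for which machine $i$ is still free during the last $\kappa\tau$ time units. From $c(X)\leq S\leq\kappa\tau+2m+1$ we obtain, for every job $j$,
\begin{align}
F\leq\kappa\tau-\sum_i\lambda_i(\kappa\tau-f_i)\leq\kappa\tau-\sum_is_{ij}(\kappa\tau-f_i)=\sum_is_{ij}f_i.\label{eq:fill}
\end{align}

We now \emph{rotate} these jobs through the free machines. Number them modulo $F$. Cut each maximal interval with a constant set of free machines into $F$ equal parts. In part $z$, let free machine $i$ process job $z+i$. Since $F\geq m$, no job uses two machines at once. Each job spends time $f_i/F$ on machine $i$, so by~\eqref{eq:fill} it receives at least one unit of work.
\end{proof}

\begin{lemma}\label{lem:bounded}
Given $H>0$ and an instance that has a schedule of makespan at most $H$ and cost $Z$, one can compute in polynomial time a schedule of makespan at most $8\kappa H$ and cost at most $2\kappa Z+30\kappa H\,w(N)/q$.
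\end{lemma}

\begin{proof}
Let $g:=2n(n+1)$ and $T:=q^5g$, and choose the unit of time so that $H=\tau(T-g)$. Then $\tau T\leq2H$. As $p_j\leq H$ for all $j$, the slotted instance has polynomial size.

By Lemma~\ref{lem:toslots}, it has a schedule of length at most $T$ and cost at most $Z/\tau+g\,w(N)$. Theorem~\ref{thm:slotted} returns a schedule of length at most $3T$ and cost at most $2Z/\tau+11T\,w(N)/q$. Lemma~\ref{lem:tomachines} turns it into a preemptive schedule of makespan at most $3T\theta\leq8\kappa H$ and cost at most
\[
(1+1/q)\,\kappa\,\bigl(2Z+22H\,w(N)/q\bigr).
\]
The claim follows from $Z\leq H\,w(N)$ and $q\geq5$.
\end{proof}

It remains to remove the additive error. As in~\cite{SY18}, we split the jobs into groups that belong to very different time scales.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first need a rough schedule. Consider the single machine instance with processing times $p_j/\max_is_{ij}$. Any schedule for it is feasible for our instance, by running each job on its fastest machine. Conversely, serializing a schedule for our instance stretches time by a factor at most $m$. The $2$-approximation algorithm of~\cite{HSSW97} for \abc{1}{r_j,\,prec,\,pmtn} thus yields a schedule $\sigma^0$ with completion times $C_j^0>0$ and cost at most $2m\,\OPT$.

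Put
\[
\gamma:=\lceil(2m+1)/\varepsilon\rceil,\qquad L:=68m^2\gamma(\gamma+1),\qquad q:=30m(\gamma+1)2^L.
\]
For an offset $o\in\{0,\dots,L-1\}$, let $\beta_j$ be the largest number $2^e\leq C_j^0$ with integer $e\equiv o\pmod L$. Summed over all offsets, these numbers add up to at most $2C_j^0$. So we can find an offset with
\begin{align}
\sum_jw_j\beta_j\leq\frac{4m}{L}\,\OPT.\label{eq:offset}
\end{align}

Group the jobs by their value $\beta_j$, and consider the group with value $\beta$. Restricted to this group, $\sigma^0$ has makespan at most $B:=2^L\beta$. Suppose we follow an optimal schedule of the whole instance until time $\gamma B$ and then finish the group by a shifted copy of $\sigma^0$. This gives a schedule for the group of makespan at most $H:=(\gamma+1)B$, and it increases completion times by a factor at most $1+1/\gamma$.

Apply Lemma~\ref{lem:bounded} to each group with this $H$. The parameter of a group is at most $\kappa\leq m$. By the choice of $q$, the additive error is at most $\beta$ per unit of weight. The makespan is at most $8m(\gamma+1)2^L\beta$.

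Concatenate the schedules in order of increasing $\beta$. This is feasible because $j\prec k$ implies $\beta_j\leq\beta_k$. The groups before the one with value $\beta$ take time at most $16m(\gamma+1)\beta$. By~\eqref{eq:offset}, the total cost is at most
\[
2\kappa\Bigl(1+\frac1\gamma\Bigr)\OPT+17m(\gamma+1)\sum_jw_j\beta_j\leq\Bigl(2\kappa+\frac{2m+1}{\gamma}\Bigr)\OPT.\qedhere
\]
\end{proof}

\section{A matching lower bound}\label{sec:hardness}

We use the following assumption of Bazzi and Norouzi-Fard~\cite{BN15}. In this section $n$ denotes the size of a layer.

\begin{hypothesis}\label{hyp:BN}
Let $\eta,\delta>0$ and let $d,Q\geq2$ be integers. Given a graph with layers $V_1,\dots,V_d$ of $n$ vertices each and with edges only between consecutive layers, it is NP-hard to distinguish the following two cases.
\begin{description}
\item[Yes:] Each $V_i$ can be partitioned into sets $V_{i,0},\dots,V_{i,Q-1}$ of size at least $(1-\eta)n/Q$ such that no edge joins $V_{i,b}$ and $V_{i+1,b'}$ for $b'<b$.
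\item[No:] For every $i<d$, any subset of $V_i$ and any subset of $V_{i+1}$, both of size at least $\delta n$, are joined by an edge.
\end{description}
\end{hypothesis}

For $d=2$ this follows from the assumption of Bansal and Khot; see~\cite[Section~7.2]{BK09} and the formulation in~\cite{BN15}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Machines with $\lambda_i=0$ can be deleted. Let $\delta>0$ be small, let $Q$ be large, and take $\eta:=1/Q^2$ and $d:=m+1$. Choose vectors $s^1,\dots,s^m\in\Sigma$ such that the numbers $\alpha_i:=s_i^i$ are positive and $\sum_i\alpha_i\geq\kappa(\Sigma)-\delta$. We may assume that $n$ is large.

Every vertex becomes a job, and every edge becomes a precedence constraint directed towards the later layer. For $i\leq m$, the jobs of $V_i$ have speed vector $s^i$, require $\alpha_i$ units of work, and have weight $0$. Each of them takes one time unit on machine $i$. The jobs of $V_{m+1}$ have speed vector $s^1$, require $1/(mn)$ units of work, and have weight $1$. All of them together can be processed in one time unit.

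In the Yes case, every set $V_{i,b}$ has size at most $\Delta-1$, where $\Delta:=n/Q+n/Q^2+1$. Divide time into stages $1,2,\dots$ of length $\Delta$. For $i\leq m$, process $V_{i,b}$ on machine $i$ at the start of stage $i+b$. Process $V_{m+1,b}$ in the last time unit of stage $m+b$. This schedule is feasible, and its cost is at most
\[
\sum_{b=0}^{Q-1}(m+b)\Delta^2\leq Q\Bigl(m+\frac Q2\Bigr)\Delta^2.
\]
For large $Q$ and then large $n$, this bound is arbitrarily close to $n^2/2$ in ratio.

In the No case, consider any schedule, and let $t_i$ be the time at which the $\lceil\delta n\rceil$-th job of $V_i$ starts. Let $i\leq m$. At time $t_{i+1}$, fewer than $\delta n$ jobs of $V_i$ are unfinished, since otherwise one of them would precede a job that has started. Fewer than $\delta n$ jobs of $V_i$ start before $t_i$. So at least $(1-2\delta)n$ jobs of $V_i$ are processed entirely within $[t_i,t_{i+1}]$.

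The entries of $s^i$ sum to one, so all machines together work on $V_i$ at rate at most one. Hence $t_{i+1}-t_i\geq(1-2\delta)n\alpha_i$. At least $(1-\delta)n$ jobs of $V_{m+1}$ start at or after $t_{m+1}$. The cost is therefore at least
\[
(1-\delta)(1-2\delta)\bigl(\kappa(\Sigma)-\delta\bigr)n^2.
\]
For suitable $\delta$ and $Q$, the ratio between the two cases exceeds $2\kappa(\Sigma)-\varepsilon$.

If $|\Sigma|=1$, take $d=2$. Give the jobs of $V_1$ one unit of work and weight $0$, and treat $V_2$ like the last layer above. In the Yes case we have $|V_{1,b}|\geq m$. Rotating these jobs through all machines, as in Lemma~\ref{lem:tomachines}, processes them in time $|V_{1,b}|$. So stage $b+1$ can handle $V_{1,b}$ followed by $V_{2,b}$, and the same bound on the cost holds. In the No case, the argument above gives $t_2\geq(1-2\delta)n$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

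The proofs attribute the two factors in $2\kappa$ to separate causes. The factor $2$ is the one familiar from a single machine. The factor $\kappa$ arises when different kinds of jobs could run side by side on their preferred machines, but the precedence constraints make it hard to find such a schedule. Release dates and long chains cost nothing beyond this.

Our results have three limitations. The lower bound is conditional. The running time is polynomial only for fixed $m$ and $\varepsilon$, and we have not tried to optimize it. Finally, preemption is essential to our method, since topping up uses gaps that may be shorter than any waiting job. We expect the dependence on $\kappa$ to persist without preemption.

\begin{conjecture}
There is an absolute constant $c_0$ such that, for every fixed $m$, the problem \abc{Rm}{r_j,\,prec} has a $(2\kappa+c_0)$-approximation algorithm.
\end{conjecture}

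\footnotesize
\begin{thebibliography}{99}

\bibitem{BK09}
N.~Bansal and S.~Khot.
Optimal long code test with one free bit.
In \emph{Proceedings of FOCS}, pages 453--462, 2009.

\bibitem{BN15}
A.~Bazzi and A.~Norouzi-Fard.
Towards tight lower bounds for scheduling problems.
In \emph{Proceedings of ESA}, 2015. arXiv:1507.01906.

\bibitem{CS99}
F.~A. Chudak and D.~B. Shmoys.
Approximation algorithms for precedence-constrained scheduling problems on parallel machines that run at different speeds.
\emph{Journal of Algorithms}, 30:323--343, 1999.

\bibitem{FKLS20}
V.~Fagnon, I.~Kacem, G.~Lucarelli, and B.~Simon.
Scheduling on hybrid platforms: Improved approximability window.
In \emph{Proceedings of LATIN}, 2020.

\bibitem{GKL19}
S.~Garg, J.~Kulkarni, and S.~Li.
Lift and project algorithms for precedence constrained scheduling to minimize completion time.
In \emph{Proceedings of SODA}, 2019.

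\bibitem{Goemans96}
M.~X. Goemans.
A supermodular relaxation for scheduling with release dates.
In \emph{Proceedings of IPCO}, pages 288--300, 1996.

\bibitem{Graham66}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal}, 45:1563--1581, 1966.

\bibitem{GLLRK79}
R.~L. Graham, E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan.
Optimization and approximation in deterministic sequencing and scheduling: A survey.
\emph{Annals of Discrete Mathematics}, 5:287--326, 1979.

\bibitem{HSSW97}
L.~A. Hall, A.~S. Schulz, D.~B. Shmoys, and J.~Wein.
Scheduling to minimize average completion time: Off-line and on-line approximation algorithms.
\emph{Mathematics of Operations Research}, 22:513--544, 1997.

\bibitem{KMPS09}
V.~S.~A. Kumar, M.~V. Marathe, S.~Parthasarathy, and A.~Srinivasan.
Scheduling on unrelated machines under tree-like precedence constraints.
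\emph{Algorithmica}, 55:205--226, 2009.

\bibitem{Lawler78}
E.~L. Lawler.
Sequencing jobs to minimize total weighted completion time subject to precedence constraints.
\emph{Annals of Discrete Mathematics}, 2:75--90, 1978.

\bibitem{LR16}
E.~Levey and T.~Rothvoss.
A $(1+\varepsilon)$-approximation for makespan scheduling with precedence constraints using LP hierarchies.
In \emph{Proceedings of STOC}, 2016. arXiv:1509.07808.

\bibitem{Li20}
S.~Li.
Scheduling to minimize total weighted completion time via time-indexed linear programming relaxations.
\emph{SIAM Journal on Computing}, 49, 2020. arXiv:1707.08039.

\bibitem{OpenAI26}
OpenAI.
The Unique Games Theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Queyranne93}
M.~Queyranne.
Structure of a simple scheduling polyhedron.
\emph{Mathematical Programming}, 58:263--285, 1993.

\bibitem{SY18}
R.~Sitters and L.~Yang.
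A $(2+\epsilon)$-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective.
\emph{Operations Research Letters}, 46:438--442, 2018.

\bibitem{Skutella16}
M.~Skutella.
A 2.542-approximation for precedence constrained single machine scheduling with release dates and total weighted completion time objective.
\emph{Operations Research Letters}, 44:676--679, 2016. arXiv:1603.04690.

\end{thebibliography}

\end{document}
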